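\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, esint, hyperref, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\dot{BV}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Continuity for the centered Hardy-Littlewood maximal operator on functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centered Hardy-Littlewood maximal operator $M$ is continuous in the norm topology of $BV$, in every dimension. On the line this settles the last open case of the endpoint continuity program of Carneiro, Madrid and Pierce. We also prove that the derivative of $Mf$ never has a Cantor part, which answers a question of Lahti and Weigt. The known endpoint bound for $M$ is used as a black box.
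\end{abstract}

\maketitle

\section{Introduction}

For $f\in L^1_{\loc}(\R^d)$, the averages of $f$ and its centered Hardy-Littlewood maximal function are
$$A_rf(x):=\fint_{B(x,r)}f,\qquad Mf(x):=\sup_{r>0}A_r|f|(x).$$
Kinnunen \cite{Ki} showed that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked whether a gradient bound survives at $p=1$. On the line, this was answered for the uncentered operator in \cite{Ta,AP} and for $M$ by Kurka \cite{Ku}. In higher dimensions it was answered in two recent preprints, by OpenAI \cite{OAI} for $d=2$ and by Long \cite[Corollary 1.3]{Lo} for all $d\ge2$.

\begin{theoremA}[\cite{Ku,OAI,Lo}]
If $f\in W^{1,1}(\R^d)$, then $Mf\in W^{1,1}_{\loc}(\R^d)$ and $\|\nabla Mf\|_1\le C_d\|\nabla f\|_1$. If $d=1$, then $\Var Mf\le C\Var f$ for every function $f$ of bounded variation.
\end{theoremA}

The map $f\mapsto\nabla Mf$ is not sublinear, so its continuity is a separate problem. For $p>1$ it was solved by Luiro \cite{Lu1}. Carneiro, Madrid and Pierce \cite{CMP} proved continuity from $W^{1,1}(\R)$ to $L^1(\R)$ for the uncentered operator and proposed a program of endpoint continuity questions. Their theorem was extended to $BV(\R)$ in \cite{GRK1} and to radial functions in \cite{CGRM}. For the centered operator, continuity from $W^{1,1}$ to $L^1$ is due to Gonz\'alez-Riquelme \cite{GR} when $d=1$ and to Long \cite{Lo} when $d\ge2$. The one entry of the program left open in \cite{GR} is the continuity of $M$ on $BV(\R)$.

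We solve this problem in all dimensions. Let $\BV=\BV(\R^d)$ be the space of real $f\in L^1_{\loc}(\R^d)$ whose distributional gradient $Df$ is a finite measure, with the norm
$$\|f\|_*:=\|f\|_{L^1(B(0,1))}+\|Df\|,\qquad \|Df\|:=|Df|(\R^d).$$
No decay at infinity is required.

\begin{theorem}\label{main}
For every $d\ge1$, the map $f\mapsto Mf$ is continuous from $\BV(\R^d)$ to itself. In particular, if $f_j\to f$ in $BV(\R^d)$, then $|D(Mf_j-Mf)|(\R^d)\to0$. When $d=1$, the map is also continuous for the norm $|f(-\infty)|+\Var f$ of \cite{CMP}, where $\Var$ is the pointwise variation.
\end{theorem}

A major obstacle is the Cantor part $D^cf$. Gonz\'alez-Riquelme and Kosz \cite{GRK2} proved that the maximal function of the devil's staircase is absolutely continuous. Lahti and Weigt \cite{LW} proved that $M$ removes the Cantor part wherever $f$ has a non-concave blow-up. They noted that there are singular functions whose blow-ups are linear at $|Df|$-a.e.\ point, and asked whether their hypothesis can be dropped. Accordingly, the formula for the singular part of $DMf$ in \cite[Corollary 1.2]{Lo} keeps a Cantor term on the set $\{Mf=|f|\}$. We show that this term always vanishes. Below, $\tilde f$ is the approximate limit of $f$.

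\begin{theorem}\label{cantor}
If $f\in BV_{\loc}(\R^d)$, then for $|D^cf|$-a.e.\ $x$ there are arbitrarily small $r>0$ with $A_rf(x)>\tilde f(x)$. If $f\in\BV(\R^d)$, then $D^cMf=0$.
\end{theorem}

For instance, the maximal function of any continuous function of bounded variation on $\R$ is absolutely continuous. Theorem \ref{main} cannot be upgraded to uniform continuity on bounded sets, even for smooth functions.

\begin{proposition}\label{nonuniform}
For every $d\ge1$ there are $f_n,g_n\in C_c^\infty(B(0,3))$, bounded in $W^{1,1}$, such that $\|f_n-g_n\|_{W^{1,1}}\to0$ and $\liminf_n\|\nabla Mf_n-\nabla Mg_n\|_1>0$.
\end{proposition}

Theorem A is the only result on the regularity of $M$ that we assume, and we use nothing from its proofs. Thus the case $d=1$ of our theorems rests on \cite{Ku}, and the case $d\ge2$ rests on the gradient bound stated in the preprints \cite{OAI,Lo}.

The argument of \cite{GR} compares $f$ with affine functions at small scales, which is not possible where $Df$ is singular. We encode the possible failure of convergence in a defect measure $\sigma$. The affine comparison of \cite{GR} gives $\sigma\le C|D^sf|$, and two new arguments then remove the singular part. For the Cantor part, we observe that $A_rf-f$ has almost zero mean, so that the one-sided bound $A_rf-f\le Mf-f$ controls its absolute value. Summing over scales gives an estimate of $L\log L$ type for $Df$ near $\{Mf=f\}$, which a singular measure cannot satisfy. For the jump part we use a gliding hump. If variation were created at ever smaller scales near a jump, it could be grafted onto a perturbation of $f$ whose maximal function already has almost the largest possible variation.

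The situation for the centered operator is now the following.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\centering
\caption{Endpoint regularity of $M$}
\begin{tabular}{|c|c|c|c|}
\hline
 & Boundedness & $W^{1,1}$-continuity & $BV$-continuity\\
\hline
$d=1$ & \cite{Ku} & \cite{GR} & Theorem \ref{main}\\
\hline
$d\ge2$ & \cite{OAI} ($d=2$), \cite{Lo} & \cite{Lo} & Theorem \ref{main}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

Positive constants $C,c$ depend only on $d$ unless we say otherwise. Balls are open, $B_r:=B(0,r)$, and $kB$ is the concentric dilate of $B$. For a compact set $\Gamma$ we put $\Gamma_t:=\{x:\dist(x,\Gamma)<t\}$.

\subsection{Functions of bounded variation}
For $g\in BV_{\loc}$, let $L_g$ be the set of Lebesgue points, where $\tilde g$ is defined. Let $J_g$ be the jump set, with normal $\nu_g$ and traces $g^\pm$. On $L_g$ we set $g^\pm:=\tilde g$. We use the following facts from \cite[Chapter 3]{AFP}.

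\begin{itemize}
\item[(F1)] The complement of $L_g\cup J_g$ is $\Hd$-null, and $|Dg|$ vanishes on $\Hd$-null sets. Up to such a set, $J_g$ is covered by countably many Lipschitz graphs (points, if $d=1$). We have $Dg=\nabla g\,dx+D^sg$ and $D^sg=D^cg+D^jg$, where $D^jg=(g^+-g^-)\nu_g\Hd|_{J_g}$ and $|D^cg|$ vanishes on sets that are $\sigma$-finite for $\Hd$.
\item[(F2)] $|Dg|(\{x\in L_g:\tilde g(x)=0\})=0$. Hence $Du=Dv$ on $\{\tilde u=\tilde v\}$, and $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.
\item[(F3)] $D|g|=\sgn(\tilde g)(\nabla g\,dx+D^cg)+(|g^+|-|g^-|)\nu_g\Hd|_{J_g}$.
\item[(F4)] Let $g\in\BV$. If $d=1$, then $\|g\|_\infty\le C\|g\|_*$. If $d\ge2$, there is a constant $m_g$ with $|m_g|+\|g-m_g\|_{d/(d-1)}\le C\|g\|_*$, and $g-m_g$ is the limit in $L^{d/(d-1)}$ of functions $g_n\in C_c^\infty$ with $\|\nabla g_n\|_1\to\|Dg\|$.
\end{itemize}

The average $A_rg(x)$ is locally Lipschitz in each variable, and almost everywhere in that variable
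\begin{equation}\label{derav}
\nabla A_rg(x)=\frac{Dg(B(x,r))}{|B_r|},\qquad \partial_rA_rg(x)=\frac1{r|B_r|}\int_{B(x,r)}(y-x)\cdot dDg(y).
\end{equation}
The next lemma is a form of the classical capacitary weak type inequality.

\begin{lemma}\label{cap}
Fix $\lambda>0$ and $f\in\BV$. As $\|e\|_*\to0$, both $\Hd_\infty(\{Me>\lambda\})$ and $|Df|(\{Me>\lambda\})$ tend to $0$. If $e_j\to0$ in $\BV$, then $Me_j\to0$ $\Hd$-a.e.\ along a subsequence.
\end{lemma}

\begin{proof}
If $d=1$ the set is eventually empty. Let $d\ge2$ and $|m_e|\le\lambda/4$. By the coarea formula there is $t\in(\lambda/4,\lambda/2)$ such that $E=\{|e|>t\}$, which has finite measure, has perimeter at most $4\|De\|/\lambda$. Suppose $A_r|e|(x)>\lambda$. If $|E\cap B(x,r)|\le|B_r|/2$, Poincar\'e's inequality for $(|e|-t)_+$ gives $\lambda r^{d-1}\le C|De|(B(x,r))$. Otherwise $|E\cap B(x,s)|=|B_s|/2$ for some $s>r$, and the relative isoperimetric inequality gives $s^{d-1}\le C|D\one_E|(B(x,s))$. Vitali's covering lemma now yields $\Hd_\infty(\{Me>\lambda\})\le C\|De\|/\lambda$. The other claims follow from the Borel-Cantelli lemma and (F1).
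\end{proof}

\subsection{The signed maximal operator}
It is convenient to drop the absolute value. We define
$$Tg:=\sup_{r>0}A_rg,\qquad T_\delta g:=\sup_{r\ge\delta}A_rg,$$
so that $Mf=T|f|$. For $g\in\BV$, the function $Tg$ is lower semicontinuous and $T_\delta g$ is Lipschitz with constant $\|Dg\|/|B_\delta|$. By (F4),
\begin{equation}\label{easy}
|T(g+e)-Tg|\le Me,\qquad \|Me\|_{L^1(B_1)}\le C\|e\|_*,\qquad \|T_\delta(g+e)-T_\delta g\|_\infty\le C_\delta\|e\|_*.
\end{equation}
A signed version of Theorem A is contained in \cite{Lo}. It also follows formally from Theorem A itself.

\begin{lemma}\label{signed}
If $g\in\BV$, then $Tg\in\BV$ and $\|DTg\|\le C\|Dg\|$.
\end{lemma}

\begin{proof}
If $d=1$, apply Theorem A to $g+\|g\|_\infty$. Let $d\ge2$. By (F4), the boundedness of $M$ on $L^{d/(d-1)}$ and the lower semicontinuity of the variation, we may assume $g\in C_c^\infty$. Take $\varphi\in C^1_c(\R^d;\R^d)$ with $|\varphi|\le1$, and $R$ such that $g$ and $\varphi$ are supported in $B_R$. For $L\ge4R$ and $N\in\mathbb N$, choose a compactly supported Lipschitz function $0\le\psi\le1$ that equals $1$ on $[0,L(N+1)]^d$ and has $\|\nabla\psi\|_1\le C(LN)^{d-1}$. With $m=\|g\|_\infty$ and $I=\{1,\dots,N\}^d$, put
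$$G:=m\psi+\sum_{k\in I}g(\cdot-Lk)\ge0.$$
Let $k\in I$ and $y\in B_R$. For $r\le L/2$ we have $A_rG(Lk+y)=m+A_rg(y)$. For $r\ge L/2$, both $A_rG(Lk+y)-m$ and $|A_rg(y)|$ are at most $CL^{-d}\|g\|_1$. Hence $|MG(Lk+y)-m-Tg(y)|\le CL^{-d}\|g\|_1$. Testing $\nabla MG$ against $\sum_k\varphi(\cdot-Lk)$ and using Theorem A, we get
$$N^d\Big(\int Tg\,\Div\varphi-CL^{-d}\|g\|_1\|\Div\varphi\|_1\Big)\le CN^d\|\nabla g\|_1+Cm(LN)^{d-1}.$$
Divide by $N^d$, let $N\to\infty$, and then let $L\to\infty$.
\end{proof}

For $x\in L_g$, the function $r\mapsto A_rg(x)$ extends continuously to $[0,\infty]$, with $A_0g=\tilde g$ and with $A_\infty g$ independent of $x$. We call $r\in[0,\infty]$ \emph{optimal} at $x$ if $A_rg(x)=Tg(x)$, and we write $r_g(x)$ for the smallest optimal radius. The following formulas are variants of those of Luiro \cite{Lu1,Lu2}; see also the moment identities in \cite{Lo}.

\begin{lemma}\label{formulas}
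Let $g\in\BV$. For a.e.\ $x$ the following holds for every optimal radius $r$, with $B=B(x,r)$.
\begin{itemize}
\item[(i)] If $r=0$, then $\nabla Tg(x)=\nabla g(x)$. If $r=\infty$, then $\nabla Tg(x)=0$.
\item[(ii)] If $0<r<\infty$, then $|\nabla Tg(x)-p|\le|Dg-p\,dx|(\overline B)/|B|$ for all $p\in\R^d$.
\item[(iii)] If $0<r<\infty$ and $d\ge2$, then $|Dg|(\partial B)=0$, $\nabla Tg(x)=Dg(B)/|B|$, and
$$|x|\,|\nabla Tg(x)|\le\frac1{|B|}\int_B|y|\,d|Dg|(y).$$
\item[(iv)] If $0<r<\infty$ and $d=1$, then $g((x+r)+)-Tg(x)\le r\,(Tg)'(x)\le g((x+r)-)-Tg(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (F2). Also by (F2), for a.e.\ $x$ and all rational $\delta>0$ with $T_\delta g(x)=Tg(x)$, the function $T_\delta g$ is differentiable at $x$ with gradient $\nabla Tg(x)$. Taking $\delta<r$, we obtain
\begin{equation}\label{touch}
A_{r'}g(x+z)-A_rg(x)\le\nabla Tg(x)\cdot z+o(|z|)\qquad(z\to0),
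\end{equation}
uniformly in $r'\ge\delta$. For $r'=r$ the left side is at least $p\cdot z-|z|\,|Dg-p\,dx|(B(x,r+|z|))/|B|$, which gives (ii). For $d=1$ and $r'=r+z$ it equals $\frac1{2(r+z)}\int_{x+r}^{x+r+2z}(g-Tg(x))$, which gives (iv).

Let $d\ge2$. Distinct spheres meet in $\Hd$-null sets, so only countably many spheres have positive $|Dg|$-measure. We discard their centers. Then both formulas in \eqref{derav} hold at $(x,r)$. The first one and \eqref{touch} give $\nabla Tg(x)=Dg(B)/|B|$. The second one and optimality give $\int_B(y-x)\cdot dDg=0$. Moreover $\int_B(y-x)\wedge dDg=0$, because an infinitesimal rotation about $x$, multiplied by any smooth function of $|y-x|$, is divergence free. Thus
$$\big(x\cdot\nabla Tg(x),\ x\wedge\nabla Tg(x)\big)=\frac1{|B|}\int_B\big(y\cdot dDg,\ y\wedge dDg\big),$$
and (iii) follows from the identity $|a\cdot b|^2+|a\wedge b|^2=|a|^2|b|^2$.
\end{proof}

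Next we localize Lemma \ref{signed}.

\begin{lemma}\label{cut}
Let $B$ be a ball of radius $\ell$ and $g\in BV(6B)$. There is $\hat g\in\BV$ such that $\hat g=g$ on $3B$, $\|D\hat g\|\le C|Dg|(6B)$, and
$$\sup_{r\le2\ell}A_rg\le T\hat g\le\sup_{r\le4\ell}A_rg\quad\text{on }B.$$
\end{lemma}

\begin{proof}
We may assume $\int_{6B}g=0$. Put $a=\|g\|_{L^1(6B)}/|B|$ and $\hat g=\chi g-8a\one_{\R^d\setminus3B}$, where $\chi$ is $1/\ell$-Lipschitz and $\one_{5B}\le\chi\le\one_{6B}$. The bound on $\|D\hat g\|$ follows from Poincar\'e's inequality. Let $x\in B$. For $r\le4\ell$ we have $A_r\hat g(x)\le A_rg(x)$, with equality if $r\le2\ell$. For $r>4\ell$ we have $A_r\hat g(x)\le a-8a(1-(3/4)^d)\le-a\le A_\ell g(x)$.
\end{proof}

\begin{lemma}\label{local}
Let $g\in\BV$. For every ball $B$ of radius $\ell$, every $p\in\R^d$ and every open set $U$,
\begin{align}
\int_{B\cap\{r_g\le\ell\}}|\nabla Tg-p|&\le C|Dg-p\,dx|(6B),\label{loc1}\\
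\int_{\{x\in U:\,B(x,20r_g(x))\subset U\}}|\nabla Tg|&\le C|Dg|(U).\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Let $e(x)=g(x)-p\cdot x$. Centered averages preserve affine functions, so Lemma \ref{cut} gives $T\hat e=Tg-p\cdot x$ on $B\cap\{r_g\le\ell\}$. Now \eqref{loc1} follows from Lemma \ref{signed} and (F2). For \eqref{loc2} we may assume $U\ne\R^d$. Take a Whitney cover of $U$ by balls $B(z_i,\ell_i)$ with $\ell_i=\dist(z_i,U^c)/12$, whose sixfold dilates have bounded overlap. A point of $B(z_i,\ell_i)$ in the domain of integration has $r_g\le\ell_i$, so we can sum \eqref{loc1} with $p=0$.
\end{proof}

Finally we identify the jump part. For $M$ this formula is in \cite[Corollary 1.2]{Lo}; see also \cite{LW}.

\begin{lemma}\label{fine}
Let $g\in\BV$ and $x\in L_g\cup J_g$. As $s\to0$, the functions $y\mapsto Tg(x+sy)$ converge in measure to $\max\{g^\pm(x),Tg(x)\}$ on $\{y\in B_1:\pm y\cdot\nu_g(x)>0\}$, where $\nu_g(x)$ is arbitrary if $x\in L_g$. Consequently $\Hd$-a.e.\ $x\in L_g$ lies in $L_{Tg}$ and satisfies $\widetilde{Tg}(x)=Tg(x)$, and
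\begin{equation}\label{jump}
D^jTg=\big(\max\{g^+,Tg\}-\max\{g^-,Tg\}\big)\nu_g\Hd|_{J_g}.
\end{equation}
\end{lemma}

\begin{proof}
The lower bound holds because $Tg\ge g$ a.e.\ and $Tg$ is lower semicontinuous. For the upper bound, let $g_0(y)=g^\pm(x)$ when $\pm(y-x)\cdot\nu_g(x)>0$, and let $e=g-g_0$. Given $\eps>0$, take $\delta$ with $A_r|e|(x)\le\eps$ for $r\le2\delta$. Let $s<\delta$ and $y\in B(x,s)$. For $s\le r\le\delta$ we have $A_r|e|(y)\le2^d\eps$. By the weak type inequality, the same holds for all $r<s$, except for $y$ in a set of measure $o(s^d)$. If $y$ is on the $\pm$ side, then $A_rg_0(y)$ lies between $g^\pm(x)$ and $\frac12(g^+(x)+g^-(x))$, and the last number is at most $Tg(x)$. Since $T_\delta g$ is continuous, outside the exceptional set we get $Tg(y)\le\max\{g^\pm(x),Tg(x)\}+2^d\eps+o(1)$. The consequences follow from (F1), applied to $g$ and to $Tg$.
\end{proof}

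\section{The Cantor part}

In this section $u,h\in BV_{\loc}(\R^d)$ satisfy
\begin{equation}\label{onesided}
h\ge0\quad\text{and}\quad A_ru-u\le h\quad\text{a.e., for every }r>0.
\end{equation}
We write $\mu:=|Du|$ and $Z:=\{x\in L_u\cap L_h:\tilde h(x)=0\}$. Theorem \ref{cantor} will follow from the next statement, whose proof does not use Theorem A.

\begin{proposition}\label{contact}
We have $|D^cu|(Z)=0$.
\end{proposition}

\subsection{Two estimates}
For $k\ge0$ let $t_k:=2^{-k}$ and $P_k:=A_{t_k}A_{t_k}$. The first lemma turns the one-sided hypothesis \eqref{onesided} into an $L^1$ bound for a truncated maximal function of $Du$.

\begin{lemma}\label{besov}
Let $\rho:\R^d\to[0,\infty)$ be $1$-Lipschitz and let $F(y):=\sup\{|\nabla P_ku(y)|:k\ge0,\ t_k\ge\rho(y)\}$, with $\sup\emptyset=0$. Then
$$\int_{B_2}F\le C\mu(B_5)+C\sum_{k\ge0}\frac1{t_k}\int_{B_4\cap\{\rho\le4t_k\}}h.$$
\end{lemma}

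\begin{proof}
Let $a_k=A_{t_k}u-u$. Then $(P_{k+1}-P_k)u=(A_{t_k}+A_{t_{k+1}})(a_{k+1}-a_k)$. The operator $\nabla A_t$ is convolution with a vector measure of mass $d/t$ carried by $\partial B_t$. Therefore
\begin{equation}\label{tele}
\begin{split}
\int_{B_2}F&\le\int_{B_2}|\nabla P_0u|+\sum_{k\ge0}\int_{B_2\cap\{\rho\le t_{k+1}\}}|\nabla(P_{k+1}-P_k)u|\\
&\le\mu(B_4)+C\sum_{k\ge0}\frac1{t_k}\int_{B_3\cap\{\rho\le3t_k\}}|a_k|.
\end{split}
\end{equation}
Let $\chi(s)=\min\{1,(4-s)_+\}$ and $\eta_k(y)=\chi(|y|)\chi(\rho(y)/t_k)$. Since $|a_k|=2(a_k)_+-a_k\le2h-a_k$,
\begin{equation}\label{abs}
\int\eta_k|a_k|\le2\int\eta_kh+\Big|\int\eta_ka_k\Big|.
\end{equation}
Because $\int_{B_{t_k}}z\,dz=0$, we can write
$$\int\eta_ka_k=\fint_{B_{t_k}}\int_0^1\int\big(\eta_k(y-\theta z)-\eta_k(y)\big)\,z\cdot dDu(y)\,d\theta\,dz.$$
The difference in parentheses vanishes for $y\notin B_5$, and its absolute value is at most $t_k+\one_{\{2t_k<\rho(y)<5t_k\}}$. The sum of these bounds over $k$ is at most $4$. Hence $\sum_kt_k^{-1}|\int\eta_ka_k|\le4\mu(B_5)$, and the lemma follows from \eqref{tele} and \eqref{abs}.
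\end{proof}

The second lemma says that $h$ is small on a ball where $Z$ carries most of $\mu$. We put $\Theta(x,r):=\mu(B(x,r))/|B_r|$, and for a unit vector $\xi$ we consider the condition
\begin{equation}\label{good}
|Du-\xi\mu|(B(x,r))+|Dh|(B(x,r))+\mu(B(x,r)\setminus Z)\le\eps\,\mu(B(x,r)).
\end{equation}

\begin{lemma}\label{hsmall}
Suppose that $\Theta(x,t)\ge\Lambda\ge\Theta(x,2t)$ for some $\Lambda>0$, and that \eqref{good} holds with $r=2t$. If $\eps$ is smaller than a dimensional constant, then $A_{2t}h(x)\le C\eps\Lambda t$.
\end{lemma}

\begin{proof}
By scaling, assume $t=\Lambda=1$. Let $B=B(x,2)$ and let $m$ be a median of $u$ on $B$. Take a $1$-Lipschitz function $\varphi$ with $\one_{B(x,1)}\le\varphi\le\one_B$. Then
$$\int_B|u-m|\ge\int\varphi\,\xi\cdot dDu\ge\mu(B(x,1))-\eps\mu(B)\ge c.$$
The Sobolev-Poincar\'e inequality gives $\|u-m\|_{L^{1+1/d}(B)}\le C$. By H\"older's inequality there is $c_0>0$, depending only on $d$, such that $|u-m|\ge c_0$ on a subset of $B$ of measure at least $c_0$.

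Consider $v_\pm=\min\{h,(u-m)_\pm\}$. We have $|Dv_\pm|\le|Dh|+\mu$, and $|Dv_\pm|(Z)=0$ by (F2), since $0\le v_\pm\le h$. So $|Dv_\pm|(B)\le C\eps$. Each $v_\pm$ vanishes on half of $B$, and Poincar\'e's inequality gives $\int_B\min\{h,|u-m|\}\le C\eps$. Also $\int_B|h-A_2h(x)|\le C\eps$. It follows that $c_0\min\{A_2h(x),c_0\}\le C\eps$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{contact}}
Suppose that $|D^cu|(Z)>0$. We fix a large number $\Lambda$, and then $\eps>0$ small in terms of $\Lambda$ and $d$. The constants $C,c$ below depend on neither.

\smallskip\noindent\emph{Normalization.}
Let $\xi=dDu/d\mu$. By (F2), $|Dh|(Z)=0$. By Besicovitch's differentiation theorem, at $|D^cu|$-a.e.\ $x\in Z$ we have $\Theta(x,r)\to\infty$ as $r\to0$, and \eqref{good} holds with $\xi=\xi(x)$ for all small $r$. Choose a Borel set of such points with positive $\mu$-measure on which \eqref{good} holds for all $r$ below a common threshold. Let $x_0$ be a point of this set at which it has $\mu$-density one. Since $\Theta(x_0,r)\to\infty$, there are arbitrarily small $r_0$ with $\Theta(x_0,20r_0)\le\Theta(x_0,r_0)$. We map $B(x_0,r_0)$ to $B_1$ and multiply $u$ and $h$ by a common constant. This preserves \eqref{onesided} and \eqref{good}, and we arrive at the following situation:
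$$\mu(B_1)=1,\qquad\mu(B_{20})\le20^d,\qquad E\subset B_1,\qquad\mu(E)\ge\tfrac12,$$
where every $x\in E$ satisfies $\Theta(x,r)\to\infty$ as $r\to0$, and satisfies \eqref{good} with $\xi=\xi(x)$ for all $r\le19$.

With $\lambda_0=20^d/|B_{1/4}|$ we have $\Theta(x,r)\le\lambda_0$ for $x\in E$ and $1/4\le r\le19$. For $\lambda_0\le\lambda\le\Lambda$ and $x\in E$, let $s_\lambda(x)$ be the largest $t_k$ with $\Theta(x,t_k)>\lambda$. Then $s_\Lambda(x)\le s_\lambda(x)\le1/8$ and
\begin{equation}\label{stop}
\Theta(x,r)\le2^d\lambda\qquad\text{for }s_\lambda(x)\le r\le19.
\end{equation}
We apply Lemma \ref{besov} to the regularized distance (compare \cite{DS})
$$\rho(y):=\inf_{x\in E}\big(s_\Lambda(x)+|x-y|\big).$$

\smallskip\noindent\emph{Upper bound.}
Let $x\in E$ and $t=s_\Lambda(x)$. Lemma \ref{hsmall} gives $A_{2t}h(x)\le C\eps\Lambda t$. By \eqref{derav}, \eqref{good} and \eqref{stop}, $|\partial_rA_rh(x)|\le2^d\eps\Lambda$ for a.e.\ $r\in[2t,19]$. For small $\eps$ we conclude that $A_rh(x)\le r$ on this range. If $r>\rho(y)$, there is $x\in E$ with $s_\Lambda(x)<r$ and $B(y,r)\subset B(x,2r)$. Hence
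$$A_rh(y)\le Cr\qquad\text{whenever }\rho(y)<r\le9.$$
In particular $h=0$ a.e.\ on $\{\rho=0\}$. Cover $B_4\cap\{0<\rho\le4\}$ by balls $B(y_i,\rho_i/2)$ centered in this set, where $\rho_i=\rho(y_i)$ and the balls $B(y_i,\rho_i/10)$ are disjoint. Then
$$\sum_{k\ge0}\frac1{t_k}\int_{B_4\cap\{\rho\le4t_k\}}h\le8\int_{B_4\cap\{0<\rho\le4\}}\frac h\rho\le C\sum_i\rho_i^{d-1}A_{2\rho_i}h(y_i)\le C\sum_i\rho_i^d\le C.$$
By Lemma \ref{besov},
\begin{equation}\label{upper}
\int_{B_2}F\le C.
\end{equation}

\smallskip\noindent\emph{Lower bound.}
We argue as in Stein's $L\log L$ theorem \cite{St}. Let $\lambda_0\le\lambda\le\Lambda$, $x\in E$ and $s=s_\lambda(x)$, and define $k$ by $t_k=4s$. If $y\in B(x,s)$, then $y\in B_2$ and $\rho(y)\le2s\le t_k$. The kernel of $P_k$ is nonnegative, vanishes outside $B_{8s}$, is at most $Cs^{-d}$, and is at least $cs^{-d}$ on $B_{2s}$. By \eqref{good} and \eqref{stop},
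$$F(y)\ge\xi(x)\cdot\nabla P_ku(y)\ge cs^{-d}\mu(B(x,s))-C\eps s^{-d}\mu(B(x,9s))\ge c_1\lambda,$$
with $c_1>0$ depending only on $d$. Among the balls $B(x,s_\lambda(x))$, $x\in E$, choose disjoint balls $B^i$ such that the $5B^i$ cover $E$. By \eqref{stop},
$$\tfrac12\le\sum_i\mu(5B^i)\le C\lambda\sum_i|B^i|\le C\lambda\,|B_2\cap\{F\ge c_1\lambda\}|.$$
Dividing by $\lambda$ and integrating over $[\lambda_0,\Lambda]$, we get $\int_{B_2}F\ge c\log(\Lambda/\lambda_0)$. This contradicts \eqref{upper} if $\Lambda$ is large. \qed

\subsection{Proof of Theorem \ref{cantor}}
Let $f\in BV_{\loc}$ and let $B$ be a ball of radius $\ell$. Take $u=\hat f$ from Lemma \ref{cut} and $h=Tu-u$. Then $h\in\BV$ by Lemma \ref{signed}, and \eqref{onesided} holds. If $x\in B\cap L_f$ and $A_rf(x)\le\tilde f(x)$ for all $r\le4\ell$, then $Tu(x)=\tilde u(x)$. By Lemma \ref{fine}, $\Hd$-a.e.\ such point lies in $Z$. Since $u=f$ on $3B$, Proposition \ref{contact} shows that these points form a $|D^cf|$-null set. Covering $\R^d$ by countably many balls of radius $1/n$, for each $n$, proves the first assertion.

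For the second one we show that
\begin{equation}\label{nocantor}
D^cTg=0\qquad\text{for every }g\in\BV.
\end{equation}
By (F1) and Lemma \ref{fine}, $D^cTg$ is carried by the points of $L_g\cap L_{Tg}$ where $\widetilde{Tg}=Tg$. At such a point either $Tg=T_{1/n}g$ for some $n$, or $Tg=\tilde g$. In the first case, (F2) shows that $D^cTg$ agrees with the Cantor part of a Lipschitz function, which is zero. In the second case it agrees with $D^cg$, which vanishes on $\{Tg=\tilde g\}$ by the first assertion. Taking $g=|f|$ completes the proof. \qed

\section{The defect measure}

Throughout this section $f_j\to f$ in $\BV$, $e_j:=f_j-f$ and $r_j:=r_{f_j}$. By Lemma \ref{cap} and the weak type inequality for measures, we can pass to a subsequence such that
\begin{equation}\label{subseq}
Me_j\to0\quad\Hd\text{-a.e.},\qquad |\nabla e_j(x)|+\sup_{r>0}\frac{|De_j|(\overline{B(x,r)})}{|B_r|}\to0\quad\text{for a.e. }x.
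\end{equation}
By Lemma \ref{signed} we may also assume that $|\nabla Tf_j-\nabla Tf|\,dx$ converges weakly$^*$ to a finite measure $\sigma$. Our goal is to prove that $\sigma=0$ and that no mass escapes to infinity.

\subsection{Basic properties}

\begin{lemma}\label{ae}
We have $\nabla Tf_j\to\nabla Tf$ a.e.
\end{lemma}

\begin{proof}
Fix a typical point $x$. It suffices to consider subsequences along which $r_j(x)\to r\in[0,\infty]$. Since $Me_j(x)\to0$, the radius $r$ is optimal for $f$ at $x$. We apply Lemma \ref{formulas}.

If $r=\infty$, then $\nabla Tf_j(x)\to0=\nabla Tf(x)$ by (i) and (ii). If $r=0$, then $\nabla Tf(x)=\nabla f(x)=:p$. Since $|Df-p\,dx|(\overline{B(x,s)})=o(s^d)$, parts (i) and (ii) and \eqref{subseq} give $\nabla Tf_j(x)\to p$. Let $0<r<\infty$. If $d\ge2$, the claim follows from (iii), because $|Df|(\partial B(x,r))=0$. If $d=1$, we may assume that $x$ is not the midpoint of two points of $J_f$. After a reflection, $f$ has no jump at $x+r$. Since $f_j\to f$ in $L^\infty$, the claim follows from (iv).
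\end{proof}

\begin{lemma}\label{small}
For every bounded open set $O$, every $t>0$ and every $p\in\R^d$,
$$\sigma(O)\le\liminf_{j\to\infty}\int_{O\cap\{r_j\le t\}}|\nabla Tf_j-p|.$$
\end{lemma}

\begin{proof}
Let $X_j=O\cap\{|\nabla Tf_j-\nabla Tf|>1\}$. By Lemma \ref{ae}, $|X_j|\to0$ and $\int_{O\setminus X_j}|\nabla Tf_j-\nabla Tf|\to0$. Also $\int_{X_j}(|\nabla Tf|+|p|)\to0$. Finally $|\nabla Tf_j|\le\|Df_j\|/|B_t|$ a.e.\ on $\{r_j>t\}$, so $X_j\cap\{r_j>t\}$ contributes nothing in the limit.
\end{proof}

The next step is the affine comparison of \cite{GR}.

\begin{proposition}\label{ac}
We have $\sigma\le C|D^sf|$.
\end{proposition}

\begin{proof}
Lemma \ref{small} and \eqref{loc1} give $\sigma(B)\le C|Df-p\,dx|(6B)$ for every ball $B$ and every $p$. Let $\Gamma$ be compact and $\psi\in C_c(\R^d;\R^d)$. Sum this estimate over the balls $B(z_i,\ell)$, with $p=\psi(z_i)$, where $\{z_i\}$ is a maximal $\ell$-separated subset of $\Gamma$. Letting $\ell\to0$ gives $\sigma(\Gamma)\le C|Df-\psi\,dx|(\Gamma)$. Now let $\psi\to\nabla f$ in $L^1$.
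\end{proof}

\subsection{The defect on the Cantor part}

\begin{proposition}\label{defcantor}
We have $\sigma(L_f)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{ac} and Theorem \ref{cantor}, $\sigma|_{L_f}$ is carried by a Lebesgue null subset of $\{Tf>\tilde f\}$. So it is enough to show $\sigma(\Gamma)=0$ when $\Gamma\subset L_f$ is a compact null set and there are $\eta,\delta>0$ such that
$$T_\delta f(x)>\tilde f(x)+4\eta,\qquad\fint_{B(x,s)}|f-\tilde f(x)|\le21^{-d}\eta\qquad(x\in\Gamma,\ s\le21\delta).$$
Let $t\le\delta$ satisfy $t\|Df\|/|B_\delta|\le\eta$, and let $j$ be so large that $\|T_\delta f_j-T_\delta f\|_\infty\le\eta$. Define the open set
$$U_j:=(\Gamma_{2t}\setminus\Gamma)\cup\{Me_j>21^{-d}\eta\}.$$
Take $y\in\Gamma_t\setminus\Gamma$ with $r:=r_j(y)\le t$, and let $x\in\Gamma$ be nearest to $y$. We claim that $B(y,20r)\subset U_j$. This is clear if $20r\le|x-y|$. Otherwise $B(y,r)\subset B(x,21r)$, so $A_rf(y)\le\tilde f(x)+\eta$. On the other hand,
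$$A_rf_j(y)\ge T_\delta f_j(y)\ge T_\delta f(x)-2\eta>\tilde f(x)+2\eta.$$
Thus $A_r|e_j|(y)>\eta$, and so $Me_j>21^{-d}\eta$ on $B(y,20r)$. This proves the claim. By Lemma \ref{small}, \eqref{loc2} and Lemma \ref{cap},
$$\sigma(\Gamma)\le C\limsup_{j\to\infty}|Df_j|(U_j)\le C|Df|(\Gamma_{2t}\setminus\Gamma).$$
The right side tends to $0$ with $t$.
\end{proof}

\subsection{The defect on the jump set}

\begin{proposition}\label{defjump}
We have $\sigma(J_f)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{ac} and (F1), it is enough to show $\sigma(\Gamma)=0$ for a compact subset $\Gamma$ of a Lipschitz graph. Each line in the graphing direction meets $\Gamma_t$ in a set of length $O(t)$, and the supremum of a function on a segment is controlled by its mean and its variation. Hence, for $t\le1$, $s>0$, $x\in\R^d$ and $e\in\BV$,
\begin{equation}\label{strip}
|\Gamma_t\cap B(x,s)|\le C_\Gamma ts^{d-1},\qquad\int_{\Gamma_t}|e|\le C_\Gamma t\|e\|_*.
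\end{equation}
Let $\chi_t$ be $1/t$-Lipschitz with $\one_{\Gamma_{2t}}\le\chi_t\le\one_{\Gamma_{3t}}$. By \eqref{strip} there is $K=K(\Gamma)$ such that, for $t\le1/3$,
\begin{equation}\label{mult}
\|\chi_t\|_*\le K,\qquad\|(1-\chi_t)e\|_*\le K\|e\|_*.
\end{equation}
We also fix $L\ge1$ so large that $\Gamma_{3t}$ fills at most half of any ball of radius $s\ge Lt$, for all $t\le1/3$.

\smallskip\noindent\emph{An almost extremal perturbation.}
Define
$$V(g):=|DTg|(\R^d\setminus\Gamma),\qquad V_*:=\inf_{\alpha>0}\ \sup_{\|g-f\|_*<\alpha}V(g).$$
By Lemma \ref{signed}, $V_*<\infty$. Given $\tau>0$, choose $\alpha>0$ such that $V(g)\le V_*+\tau$ whenever $\|g-f\|_*<\alpha$, and put $\kappa=\alpha/(4K)$. By Lemma \ref{cap} there is $\beta\in(0,\kappa)$ such that
\begin{equation}\label{beta}
|Df|(\{Me>21^{-d}\kappa/2\})\le\tau\qquad\text{whenever }\|e\|_*<\beta.
\end{equation}
Fix $g$ with $\|g-f\|_*<\beta$ and $V(g)>V_*-\tau$. Then fix $t_0>0$ such that $O=\{x:\dist(x,\Gamma)>t_0\}$ satisfies $|DTg|(O)>V_*-\tau$. From now on $j$ is so large that $\|g-f_j\|_*<\beta$ and $\|e_j\|_*<\alpha/2$.

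\smallskip\noindent\emph{Grafting.}
For $t>0$ with $3Lt\le\min\{1,t_0/2\}$, let
$$g_j:=f_j+w_j,\qquad w_j:=\kappa\chi_t+(1-\chi_{Lt})(g-f_j).$$
By \eqref{mult}, $\|g_j-f\|_*<\alpha$, so $V(g_j)\le V_*+\tau$. The difference $g_j-g=\kappa\chi_t-\chi_{Lt}(g-f_j)$ vanishes outside $\Gamma_{t_0/2}$, and by \eqref{strip} its $L^1$ norm is $O(t)$, uniformly in $j$. Therefore
$$\sup_O|Tg_j-Tg|\le\|g_j-g\|_1/|B_{t_0/2}|=O(t),$$
uniformly in $j$. By the lower semicontinuity of the variation, we can fix $t$ so small that $|DTg_j|(O)>V_*-\tau$ for all these $j$. Since $\Gamma_t$ is disjoint from $O$ and $|\Gamma|=0$, we obtain
\begin{equation}\label{twotau}
\int_{\Gamma_t}|\nabla Tg_j|\le V(g_j)-|DTg_j|(O)\le2\tau.
\end{equation}

\smallskip\noindent\emph{Comparison.}
We split the points $x\in\Gamma_t\cap\{r_j\le t\}$ into two classes. Suppose first that $A_s|g-f_j|(x)\le\kappa/2$ for all $s\ge t$. For $s\le t$ we have $A_sw_j(x)=\kappa$. For $s\le Lt$ we have $w_j=\kappa\chi_t\le\kappa$ on $B(x,s)$. For $s>Lt$, the choice of $L$ gives $A_sw_j(x)\le\kappa/2+\kappa/2$. As $r_j(x)\le t$, it follows that
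$$Tg_j(x)=Tf_j(x)+\kappa.$$
By (F2) and \eqref{twotau}, the integral of $|\nabla Tf_j|$ over this class is at most $2\tau$.

For the remaining points there is $s\ge t\ge r_j(x)$ with $A_s|g-f_j|(x)>\kappa/2$. Then $B(x,20s)$ is contained in the open set $\{M(g-f_j)>21^{-d}\kappa/2\}$. By \eqref{loc2} and \eqref{beta}, the integral of $|\nabla Tf_j|$ over this class is at most $C(\tau+\|De_j\|)$. Lemma \ref{small} now gives $\sigma(\Gamma)\le\sigma(\Gamma_t)\le C\tau$, and $\tau$ was arbitrary.
\end{proof}

\subsection{Control near infinity}

\begin{proposition}\label{tail}
We have $\displaystyle\lim_{R\to\infty}\limsup_{j\to\infty}\int_{|x|>R}|\nabla Tf_j|=0$.
\end{proposition}

\begin{proof}
Let $g\in\BV$. By \eqref{loc2}, the points with $|x|>R$ and $r_g(x)\le|x|/40$ contribute at most $C|Dg|(\{|y|>R/2\})$ to $\int|\nabla Tg|$. The points with $r_g(x)=\infty$ contribute nothing. At the remaining points, $r=r_g(x)$ satisfies $|x|+|y|\le81r$ for all $y\in B(x,r)$.

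If $d\ge2$, Lemma \ref{formulas}(iii) shows that these points contribute at most
$$C\int\int_{|x|>R}\frac{|y|\,dx}{|x|(|x|+|y|)^d}\,d|Dg|(y)\le C\int\frac{|y|}{R+|y|}\,d|Dg|(y).$$
We take $g=f_j$, let $j\to\infty$, and then let $R\to\infty$.

If $d=1$, by symmetry we consider only $x>R$. At a.e.\ remaining point, Lemma \ref{formulas}(iv) and $Tg\ge\tilde g$ give
$$(Tg)'(x)\le\frac{|Dg|((x,x+r))}r\le C\int_{(x,\infty)}\frac{d|Dg|(y)}y.$$
Hence $\int_R^\infty((Tg)')_+\le C|Dg|((R/2,\infty))$. By \eqref{nocantor} and \eqref{jump}, $|D^sTg|\le|Dg|$. Writing $|a|=2a_+-a$, we get
$$\int_R^\infty|(Tg)'|\le C|Dg|((R/2,\infty))+|DTg((R,\infty))|.$$
For $g=f_j$, the last term is at most $|DTf|((R,\infty))+2\|e_j\|_\infty$ by \eqref{easy}. We conclude as before.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f_j\to f$ in $\BV$. We prove that $|f_j|\to|f|$ and $Tf_j\to Tf$ in $\BV$. Since $Mf=T|f|$, this gives the continuity of $M$. It suffices to prove both claims along a subsequence of any given subsequence, so we place ourselves in the setting of the previous section. The convergence in $L^1(B_1)$ follows from \eqref{easy}.

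\smallskip\noindent\emph{Jump parts.}
By (F3) and \eqref{jump}, the jump parts of $D|g|$ and $DTg$ both have the form
$$\Phi(g^+,g^-,Tg)\,\nu_g\Hd|_{J_g},$$
where $\Phi$ is continuous and $|\Phi(a,b,m)|\le|a-b|$. We orient the normals of $J_f$, $J_{f_j}$ and $J_{e_j}$ so that they agree $\Hd$-a.e.\ on the intersections of these sets. Outside $J_f$, the measure associated with $f_j$ has mass at most $\|De_j\|$. On $J_f$ we have $|f_j^\pm-f^\pm|\le2Me_j$ and $|Tf_j-Tf|\le Me_j$ $\Hd$-a.e., so the densities converge $\Hd$-a.e.\ by \eqref{subseq}. They are bounded by $|f^+-f^-|+|e_j^+-e_j^-|$, and the second term tends to $0$ in $L^1(\Hd|_{J_f})$. By dominated convergence, the jump parts of $D|f_j|$ and $DTf_j$ converge in total variation to those of $D|f|$ and $DTf$.

\smallskip\noindent\emph{Diffuse parts.}
By (F3), the diffuse part of $D|f_j|-D|f|$ has mass at most
$$\|De_j\|+\int|\sgn\tilde f_j-\sgn\tilde f|\,\big(|\nabla f|\,dx+d|D^cf|\big).$$
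Almost everywhere for the last measure, $\tilde f_j\to\tilde f$ by \eqref{subseq} and $\tilde f\ne0$ by (F2). So the integral tends to $0$, and $|f_j|\to|f|$ in $\BV$.

The Cantor parts of $DTf_j$ and $DTf$ vanish by \eqref{nocantor}. Propositions \ref{ac}, \ref{defcantor} and \ref{defjump}, together with (F1), give $\sigma=0$. Thus $\nabla Tf_j\to\nabla Tf$ in $L^1_{\loc}$, and by Proposition \ref{tail} the convergence holds in $L^1(\R^d)$. Hence $Tf_j\to Tf$ in $\BV$.

\smallskip\noindent\emph{The pointwise variation.}
Let $d=1$ and $f_j\to f$ for the norm $|f(-\infty)|+\Var f$. Then $f_j\to f$ in $\BV$, and $Mf_j\to Mf$ uniformly. By Theorem A the maximal functions have one-sided limits everywhere. By Lemma \ref{fine}, $Mf(x)=\min\{Mf(x-),Mf(x+)\}$ for every $x$, and likewise for $f_j$. So the value of $Mf_j-Mf$ at each point lies between its two one-sided limits. Therefore $\Var(Mf_j-Mf)=\|D(Mf_j-Mf)\|\to0$. \qed

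\section{Proof of Proposition \ref{nonuniform}}

Fix a small $a=a(d)\le1/16$. Take a smooth $\phi$ with $\one_{B_a}\le\phi\le\one_{B_{2a}}$, and a nonzero $\psi\ge0$ in $C_c^\infty(B_3\setminus\overline{B_2})$. Define
$$f_n(x):=\frac1n\sum_{k\in\mathbb Z^d\cap B_n}\phi(nx-k),\qquad g_n:=f_n+n^{-1/2}\psi.$$
These functions are bounded in $W^{1,1}$, and $\|f_n-g_n\|_{W^{1,1}}\to0$.

For $k\in\mathbb Z^d\cap B_n$ we have $Mf_n=1/n$ on $B(k/n,a/n)$. If $\dist(nx,\mathbb Z^d)\ge1/4$, then only radii $r\ge1/(8n)$ contribute, so $Mf_n(x)\le Ca^d/n\le1/(2n)$. Poincar\'e's inequality on the cubes of side $1/n$ centered at the points $k/n$ and contained in $B_1$ gives $\int_{B_1}|\nabla Mf_n|\ge c$ for large $n$.

For $x\in B_1$ we have $A_rg_n(x)\le1/n$ when $r\le1$, while $A_4g_n(x)\ge cn^{-1/2}$. So $Mg_n=T_1g_n$ on $B_1$ for large $n$. This function is Lipschitz with constant $d\|g_n\|_\infty\to0$, and hence $\int_{B_1}|\nabla Mg_n|\to0$. \qed

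\end{document}
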